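\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[OT2,T1]{fontenc}
\usepackage{geometry}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{nota}{Notation}
\newtheorem*{oftp}{Organization of this paper}

\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\vc}[1]{\overrightarrow{#1}}

\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}
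\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\N}{N}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sep}{sep}

\title[Hasse norm principle and two-graphs]{A short proof of Oki's theorem on the Hasse norm principle in prime squared degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Oki determined the obstruction to the Hasse norm principle for all separable extensions of global fields whose degree is the square of an odd prime $p$. We give a short proof, which identifies the relevant cohomology class with the area of triangles in the plane over $\Fp$. It needs only textbook results on finite groups, and no classification of transitive groups or of simple groups.
\end{abstract}

\maketitle

\tableofcontents

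\section{Introduction}\label{sect:intr}

Let $K/k$ be a finite separable extension of global fields, and write $\A_{K}^{\times}$ for the id{\`e}les of $K$. The group
\begin{equation*}
\Sha(K/k):=(k^{\times}\cap \N_{K/k}(\A_{K}^{\times}))/\N_{K/k}(K^{\times})
\end{equation*}
compares local norms with global ones, and the \emph{Hasse norm principle} for $K/k$ is the statement that it is trivial. Hasse (\cite{Hasse1931}) established the principle for cyclic extensions, and found a biquadratic counterexample. Complete criteria in a fixed degree $d$ were later obtained by
\begin{itemize}
\item Bartels for $d$ prime (\cite{Bartels1981});
\item Kunyavskii for $d=4$ (\cite{Kunyavskii1984});
\item Drakokhrust and Platonov for $d=6$ (\cite{Drakokhrust1987});
\item Hoshi, Kanai and Yamasaki for $8\leq d\leq 15$ (\cite{Hoshi2022}, \cite{Hoshi2023}); and
\item Oki for $d$ the square of an odd prime (\cite{Oki2025}).
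\end{itemize}
The purpose of this paper is to give a simpler proof of the last result, which reads as follows.

\begin{thm}[{\cite[Theorem 1.3]{Oki2025}}]\label{mth1}
Let $p$ be an odd prime, and $K/k$ a separable extension of degree $p^{2}$ of global fields. Write $\widetilde{K}$ for its Galois closure, and let $G:=\Gal(\widetilde{K}/k)$ and $H:=\Gal(\widetilde{K}/K)$.
\begin{enumerate}
\item The group $\Sha(K/k)$ is trivial unless
\begin{itemize}
\item[($\ast$)] for some $G^{\dagger}<\SL_{2}(\Fp)$, acting on $(C_{p})^{2}$ in the standard way, there is an isomorphism $G\cong (C_{p})^{2}\rtimes G^{\dagger}$ that carries $H$ onto $\{1\}\rtimes G^{\dagger}$.
\end{itemize}
\item Under \emph{($\ast$)}, one has
\begin{equation*}
\Sha(K/k)\cong
\begin{cases}
1&\text{if $(C_{p})^{2}$ embeds in some decomposition group of $\widetilde{K}/k$;}\\
\Z/p&\text{otherwise.}
\end{cases}
\end{equation*}
\end{enumerate}
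\end{thm}

The same argument yields the two companion theorems of \cite{Oki2025} on the norm one torus $T_{K/k}:=\Ker(\N_{K/k}\colon \Res_{K/k}\G_{m}\rightarrow \G_{m})$. Let $X$ be a smooth compactification of $T_{K/k}$, and $\overline{X}$ its base change to $k^{\sep}$. When $k$ is global, let $A_{k}(T_{K/k})$ be the quotient of $\prod_{v}T_{K/k}(k_{v})$ by the closure of $T_{K/k}(k)$.

\begin{thm}[{\cite[Theorems 1.7 and 1.8]{Oki2025}}]\label{mth2}
Keep the notation of Theorem \ref{mth1}, but allow $k$ to be any field.
\begin{enumerate}
\item The group $H^{1}(k,\Pic(\overline{X}))$ has order $p$ if \emph{($\ast$)} holds, and is trivial otherwise.
\item Suppose that $k$ is global. Then $A_{k}(T_{K/k})$ has order $p$ if \emph{($\ast$)} holds and $(C_{p})^{2}$ embeds in some decomposition group of $\widetilde{K}/k$, and is trivial otherwise.
\end{enumerate}
\end{thm}

By classical results, both theorems are statements about the second cohomology of the Chevalley module of $G/H$. As far as we know, \cite{Oki2025} contains the only earlier proof for general $p$. It runs through the transitive $p$-groups of degree $p^{2}$, using Tahara's exact sequence and a theorem on Bogomolov multipliers of groups of maximal class. It then appeals to the classification of transitive groups of degree $p^{2}$ by Dobson and Witte (\cite{Dobson2002}), whose doubly transitive part rests on the classification of finite simple groups. Finally, it obtains the non-zero class from a generalized representation group of $(C_{p})^{2}\rtimes \SL_{2}(\Fp)$.

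We keep Oki's plan of treating $p$-groups first, but we need none of these tools. The deepest facts on finite groups that we quote are Burnside's transfer theorem and Brauer's characterization of characters.

Here is an outline. Every relevant cohomology class is represented by a $G$-invariant function $\tau$ on triples of points of $G/H$, which we call a two-graph. The basic example is the \emph{area}
\begin{equation*}
\alpha(u,v,w):=\det(v-u,w-u)\quad (u,v,w\in \Fp^{2}),
\end{equation*}
whose symmetry group is exactly $\Fp^{2}\rtimes \SL_{2}(\Fp)$. It gives the non-zero class, and the condition on decomposition groups is read off from a few triangles. It remains to see that there are no other examples.

\vspace{5pt}
\textbf{Case 1: $G$ is a $p$-group.}
Restriction to a regular abelian subgroup shows that $\tau$ differs from $0$ or $\alpha$ by the coboundary of a function on pairs. One further element of $G$ is enough to make this function invariant under all of $G$. Hence a non-zero class forces $G$ to preserve $\alpha$, and $\#G$ is $p^{2}$ or $p^{3}$.

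\vspace{5pt}
\textbf{Case 2: General case.}
If a $p$-Sylow subgroup has order $p^{3}$, we use $\tau$ to define the vector from one point to another. The elements of $G$ that fix all vectors form a non-trivial normal $p$-subgroup, and ($\ast$) follows quickly. If a $p$-Sylow subgroup has order $p^{2}$, we show that $G$ preserves $\alpha$. This is immediate when its normalizer has even order, and follows from a character computation otherwise.

\begin{rem}
Several ideas are borrowed. Two-graphs with values in $\Z/2$ are due to G.~Higman (see \cite{Taylor1977}). Their class in $H^{1}$ is due to Cameron (\cite{Cameron1977}), and a version with other coefficients appears in \cite{Cheng1986}. Lemma \ref{lem:norm} is the determinant argument of \cite[Proposition 5.5]{Oki2025}. The matrix with two eigenvalues in Lemma \ref{lem:dbtr} is a standard device in the study of equiangular lines and covers of complete graphs; see \cite{Godsil1992} and \cite[Lemma 1.1]{Iverson2018}. Step 2 in the proof of Proposition \ref{prop:regl} is the Brauer--Suzuki construction of exceptional characters; see \cite[Chapter 7]{Isaacs1976}. We prove what we use from these sources.
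\end{rem}

\begin{oftp}
Section \ref{sect:twgr} introduces two-graphs and studies the area. Cases 1 and 2 occupy Sections \ref{sect:pgrp} and \ref{sect:genl}, respectively. Section \ref{sect:appl} deduces Theorems \ref{mth1} and \ref{mth2}.
\end{oftp}

\begin{nota}
Throughout, $p$ is an odd prime and $\Omega$ is a set with $p^{2}$ elements.
\begin{itemize}
\item The symbol $<$ for subgroups allows equality. Normalizers and centralizers are written $N_{G}(-)$ and $C_{G}(-)$. A permutation group is \emph{regular} if it acts freely and transitively.
\item Put $Q:=\Z[1/p]/\Z$. This group is divisible, and integers prime to $p$ act invertibly on it. We identify $\Fp$ with $p^{-1}\Z/\Z\subset Q$.
\item For a set $Y$ and an abelian group $A$, we write $A^{Y}$ for the group of functions $Y\rightarrow A$, and $A^{Y}/A$ for its quotient by the constants.
\end{itemize}
\end{nota}

\section{Chevalley modules and two-graphs}\label{sect:twgr}

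\subsection{Cohomology classes of two-graphs}

The \emph{Chevalley module} of $\Omega$ is $J:=\Z^{\Omega}/\Z$. For $G<\Sym(\Omega)$ and a set $\cD$ of subgroups of $G$, let
\begin{equation*}
\Sha_{\cD}^{2}(G,J):=\Ker\Big(H^{2}(G,J)\rightarrow \bigoplus_{D\in \cD}H^{2}(D,J)\Big).
\end{equation*}
When $\cD$ consists of the cyclic subgroups, this group is denoted by $\Sha_{\omega}^{2}(G,J)$. For every $D<\Sym(\Omega)$, we identify $H^{2}(D,J)$ with $H^{1}(D,J\otimes \Q/\Z)$, compatibly with restriction. Its $p$-primary part is then $H^{1}(D,M)$, where
\begin{equation*}
M:=Q^{\Omega}/Q.
\end{equation*}
In particular, restriction to a $p$-Sylow subgroup of $D$ is injective on $H^{1}(D,M)$.

\begin{dfn}
Let $\cA$ be the group of functions $a\colon \Omega\times \Omega\rightarrow Q$ with $a(v,u)=-a(u,v)$. For $a\in \cA$, put
\begin{equation*}
\delta a(u,v,w):=a(u,v)+a(v,w)+a(w,u).
\end{equation*}
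A \emph{two-graph} is a function of the form $\delta a$.
\end{dfn}

A two-graph $\tau$ is alternating, and satisfies $\tau=\delta(\tau(o,\cdot,\cdot))$ for each $o\in \Omega$. Moreover, $\delta a=0$ if and only if $a(u,v)=\phi(v)-\phi(u)$ for some $\phi\in Q^{\Omega}$; one may take $\phi=a(o,\cdot)$. Hence there is an exact sequence
\begin{equation}\label{eq:exsq}
0\rightarrow M\rightarrow \cA\xrightarrow{\delta}\delta\cA\rightarrow 0.
\end{equation}
For a $D$-invariant two-graph $\tau$, let $[\tau]_{D}\in H^{1}(D,M)$ be its image under the connecting map. Thus $[\tau]_{D}=0$ if and only if $\tau=\delta a$ for some $D$-invariant $a\in \cA$.

\begin{lem}\label{lem:dict}
\begin{enumerate}
\item If $G<\Sym(\Omega)$ is transitive, then every element of $\Sha_{\omega}^{2}(G,J)$ equals $[\tau]_{G}$ for some $G$-invariant two-graph $\tau$.
\item Suppose that $D$ acts freely on $\Omega$. Then $H^{1}(D,M)$ is zero if $D$ is cyclic, and has order $p$ if $D\cong (C_{p})^{2}$.
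\end{enumerate}
\end{lem}

\begin{proof}
(i): For a finite $D$-set $Y$ and a trivial $D$-module $A$, Shapiro's lemma identifies $H^{1}(D,A^{Y})$ with $\bigoplus_{y}\Hom(D_{y},A)$, where $y$ runs over representatives of the orbits. So a class in $H^{1}(D,A^{Y})$ that vanishes on all cyclic subgroups is zero. We apply this twice to $\xi\in \Sha_{\omega}^{2}(G,J)$.

First, for the stabilizer $H$ of a point $o$, we have $J\otimes \Q/\Z\cong (\Q/\Z)^{\Omega\setminus\{o\}}$ as $H$-modules. Hence $\xi$ vanishes on $H$, so that $p^{2}\xi=0$ and $\xi\in H^{1}(G,M)$. Second, $\cA$ is a direct summand of $Q^{\Omega\times \Omega}$ because $p$ is odd. Hence $\xi$ maps to zero in $H^{1}(G,\cA)$, and we conclude by \eqref{eq:exsq}.

(ii): The module $Q^{\Omega}$ is induced from the trivial group. Therefore $H^{1}(D,M)\cong H^{2}(D,Q)$, which is the $p$-part of the Schur multiplier of $D$. This multiplier is trivial for a cyclic group, and has order $p$ for $(C_{p})^{2}$.
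\end{proof}

\subsection{The area of triangles}\label{ssec:area}

In this subsection $\Omega=\Fp^{2}$. We write $u=(x_{u},y_{u})$, and call the lines $x=\text{const}$ the \emph{columns}. Let $V$ be the group of translations, and put $\Gamma:=V\rtimes \SL_{2}(\Fp)$. The maps
\begin{equation}\label{eq:heis}
(x,y)\mapsto (x+r,\,y+sx+t)\quad (r,s,t\in \Fp)
\end{equation}
form a $p$-Sylow subgroup $U$ of $\Gamma$, of order $p^{3}$ and exponent $p$. Its center is generated by $z\colon (x,y)\mapsto (x,y+1)$, and $C_{\Gamma}(z)=U$. The subgroup $B<U$ defined by $r=0$ is transitive on $\ell\times \ell'$ for any two distinct columns $\ell,\ell'$. Consequently,
\begin{equation}\label{eq:clmn}
\text{if $a\in \cA^{B}$ and $x_{u}\neq x_{v}$, then $a(u,v)$ depends only on $(x_{u},x_{v})$.}
\end{equation}

The area $\alpha(u,v,w)=\det(v-u,w-u)$ is the two-graph $\delta(\det)$. It satisfies
\begin{equation}\label{eq:vert}
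\alpha(u,v,w)=(y_{v}-y_{u})(x_{u}-x_{w})\quad \text{if }x_{u}=x_{v}.
\end{equation}

\begin{prop}\label{prop:area}
\begin{enumerate}
\item The stabilizer of $\alpha$ in $\Sym(\Omega)$ is $\Gamma$.
\item For $D<\Gamma$, we have $[\alpha]_{D}\neq 0$ if and only if $(C_{p})^{2}$ embeds in $D$.
\end{enumerate}
\end{prop}

\begin{proof}
(i): Clearly $\Gamma$ preserves $\alpha$, and it is transitive on the triples of area $1$. A permutation that preserves $\alpha$ and fixes $0$, $e_{1}=(1,0)$ and $e_{2}=(0,1)$ is trivial, since $x_{u}=\alpha(0,u,e_{2})$ and $y_{u}=\alpha(0,e_{1},u)$.

(ii): Passing to a $p$-Sylow subgroup and conjugating, we may assume $D<U$. Suppose $\#D\leq p$. If $D$ fixes a point $o$, then $[\alpha]_{D}=0$ because $\alpha=\delta(\alpha(o,\cdot,\cdot))$. Otherwise $D$ acts freely, and $[\alpha]_{D}=0$ by Lemma \ref{lem:dict} (ii).

Since $U$ has exponent $p$, it remains to prove $[\alpha]_{D}\neq 0$ when $\#D=p^{2}$. Such a subgroup is normal in $U$, and so contains $z$. Assume $\alpha=\delta a$ with $a\in \cA^{D}$. Take $u\in \Omega$ and $g\in D$, written as in \eqref{eq:heis}. We have $a(u,zu)=a(gu,zgu)$ and $a(zu,zgu)=a(u,gu)$, and hence
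\begin{equation*}
-r=\alpha(u,zu,zgu)=\alpha(u,gu,zgu)=r.
\end{equation*}
Thus $r=0$ for all $g\in D$, that is, $D=B$. By \eqref{eq:clmn}, the value $\delta a((0,0),(1,0),(2,y))$ is then independent of $y$. This is absurd, as the area of this triple is $y$.
\end{proof}

\begin{lem}\label{lem:norm}
Let $V<G<\Sym(\Omega)$, and let $\tau$ be a $G$-invariant two-graph with $[\tau]_{V}\neq 0$. Then $N_{G}(V)<\Gamma$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:dict} (ii) and Proposition \ref{prop:area} (ii), we have $\tau=\kappa\alpha+\delta a$ with $\kappa\in \Fp^{\times}$ and $a\in \cA^{V}$. An element $g\in N_{G}(V)$ is an affine map, say of determinant $d$. Then $\tau=\tau\circ g=d\kappa\alpha+\delta(a\circ g)$ with $a\circ g\in \cA^{V}$. Taking classes over $V$ gives $d=1$.
\end{proof}

\section{Invariant two-graphs: The case of $p$-groups}\label{sect:pgrp}

\begin{prop}\label{prop:pgrp}
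Every transitive $p$-group $P<\Sym(\Omega)$ has a regular abelian subgroup $R$ with the following property. If $\tau$ is a $P$-invariant two-graph with $[\tau]_{P}\neq 0$, then $\Omega$ can be identified with $\Fp^{2}$ in such a way that
\begin{equation*}
R=V,\quad P\in \{V,U\},\quad [\tau]_{P}=[\alpha]_{P}.
\end{equation*}
In particular, $[\tau]_{R}\neq 0$.
\end{prop}

\begin{proof}
Let $Z=\langle z\rangle$ be a central subgroup of order $p$ in $P$. It acts freely, and we call its $p$ orbits the columns. The kernel $P_{0}$ of the action of $P$ on the set of columns has index $p$. Pick $g\in P\setminus P_{0}$. Then $R:=\langle g,z\rangle$ is abelian and transitive, hence regular, and $P=RP_{0}$. We write $R$ additively and identify it with $\Omega$, so that the columns are the cosets of $Z$.

Now take $\tau$ as in the statement. If $[\tau]_{R}=0$, put $\beta:=0$. Otherwise $R$ is not cyclic by Lemma \ref{lem:dict} (ii), and we choose coordinates $R\cong \Fp^{2}$ with $z=(0,1)$. As $[\alpha]_{R}$ generates $H^{1}(R,M)$, we can rescale the first coordinate to get $[\tau]_{R}=[\alpha]_{R}$; we then put $\beta:=\alpha$. In both cases,
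\begin{equation*}
\tau=\beta+\delta a,\quad a(u,v)=f(v-u)
\end{equation*}
for some odd function $f\colon R\rightarrow Q$.

We claim that $a$ can be chosen $P$-invariant. We may assume $P\neq R$. Then $N_{P}(R)\neq R$, so some $b\neq 1$ in $N_{P}(R)$ fixes the point $0$. It acts on $\Omega=R$ as an automorphism of $p$-power order, which is trivial on $Z$ and hence on $R/Z$. Therefore $b-1$ induces an isomorphism $R/Z\cong Z$. Since $b$ preserves $\tau$ and $\beta$, it preserves $\delta a$. This says that
\begin{equation*}
h:=f\circ b-f
\end{equation*}
is a homomorphism $R\rightarrow Q$. It vanishes on $Z$, and $Q$ is divisible, so $h=\lambda\circ(b-1)$ for some $\lambda\in \Hom(R,Q)$. Replacing $f$ with $f-\lambda$ does not change $\delta a$, and gives $f\circ b=f$.

The group $\langle b\rangle$ is transitive on each coset of $Z$ other than $Z$, so $f$ is now constant on these cosets. In other words, for $u$ and $v$ in distinct columns, $a(u,v)$ depends only on the two columns. An element of $P_{0}$ commutes with $z$, so it acts on each column by a translation. It therefore preserves $a$, and the claim follows from $P=RP_{0}$.

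Consequently, $\beta$ is $P$-invariant and $[\beta]_{P}=[\tau]_{P}\neq 0$. This forces $\beta=\alpha$, and Proposition \ref{prop:area} (i) gives $V<P<C_{\Gamma}(z)=U$.
\end{proof}

\section{Invariant two-graphs: General case}\label{sect:genl}

We treat the two possible $p$-Sylow subgroups in turn, with $\Omega=\Fp^{2}$ and the notation of Section \ref{ssec:area}.

\subsection{Sylow subgroups of order $p^{3}$}

\begin{prop}\label{prop:heis}
Let $G<\Sym(\Omega)$ have $U$ as a $p$-Sylow subgroup. If $G$ preserves a two-graph $\tau$ with $[\tau]_{U}=[\alpha]_{U}$, then $G$ has a regular normal subgroup.
\end{prop}

\begin{proof}
Write $\tau=\alpha+\delta a$ with $a\in \cA^{U}$. We first arrange that $a$ vanishes on pairs in a common column. Let $u\neq v$ be such a pair. By \eqref{eq:clmn} and \eqref{eq:vert}, for $w$ outside their column we have
\begin{equation*}
\tau(u,v,w)=a(u,v)+(y_{v}-y_{u})(x_{u}-x_{w}).
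\end{equation*}
Only $p-2$ other points $w\notin\{u,v\}$ remain. So the values that $\tau(u,v,\cdot)$ takes at least $p$ times on $\Omega\setminus\{u,v\}$ are exactly the elements of $a(u,v)+\Fp^{\times}$, and their sum is $(p-1)a(u,v)$. For an arbitrary pair $(u,v)$, define $m(u,v)$ to be $(p-1)^{-1}$ times the sum of the values that $\tau(u,v,\cdot)$ takes at least $p$ times on $\Omega\setminus\{u,v\}$. Then $m\in \cA^{G}$. Replacing $(\tau,a)$ with $(\tau-\delta m,a-m)$, we obtain the desired vanishing, and hence
\begin{equation}\label{eq:tvrt}
\tau(u,v,w)=(y_{v}-y_{u})(x_{u}-x_{w})\quad \text{for all $w$, if }x_{u}=x_{v}.
\end{equation}

For $u,v\in \Omega$, let $\vc{u,v}\in M$ be the class of the function $\tau(u,v,\cdot)$ modulo constants. Since $\tau$ is a $G$-invariant two-graph, we have
\begin{equation*}
\vc{u,v}+\vc{v,w}=\vc{u,w},\qquad g\cdot \vc{u,v}=\vc{gu,gv}\quad (g\in G).
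\end{equation*}
Moreover, $\vc{u,v}\neq 0$ for $u\neq v$. If $x_{u}=x_{v}$, this follows from \eqref{eq:tvrt}. If $x_{u}\neq x_{v}$, then on a third column $\delta a(u,v,\cdot)$ is constant while $\alpha(u,v,\cdot)$ is not.

Let $W$ be the normal subgroup of $G$ consisting of the elements that fix every $\vc{u,v}$. By additivity, $g\in W$ if and only if $\vc{u,gu}$ is independent of $u$. Hence $W$ acts freely on $\Omega$. By \eqref{eq:tvrt}, $\vc{u,zu}$ is the class of the function $-x$ for every $u$, and so $z\in W$. If $\#W=p^{2}$, we are done.

Otherwise $W=\langle z\rangle$. Then $G$ permutes the columns, and $C_{G}(z)$ is normal in $G$. An element $g\in C_{G}(z)$ fixes $\vc{u,zu}$, so it changes the coordinate $x$ by a constant. Thus $g^{p}$ acts on each column by a translation, and $g^{p^{2}}=1$. This shows that $C_{G}(z)$ is a $p$-group, hence equal to $U$. Therefore $U$ and $B$ are normal in $G$. The group $G/U$ has order prime to $p$, so by Maschke's theorem the line $B/W$ in $U/W\cong \Fp^{2}$ has a $G$-stable complement $R'/W$. The normal subgroup $R'$ has order $p^{2}$, contains $z$, and permutes the columns transitively. Hence it is regular.
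\end{proof}

\subsection{Sylow subgroups of order $p^{2}$}

We quote two classical theorems on a finite group $L$.
\begin{itemize}
\item (Burnside; \cite[Theorem 7.4.3]{Gorenstein1968}.) If a $p$-Sylow subgroup of $L$ is central in its normalizer, then $L$ has a normal $p$-complement.
\item (Brauer; \cite[\S 18.4, Theorem 43]{Serre1977}.) If $\psi$ is a character of $L$, then $g\mapsto \psi(g_{p'})$ is a virtual character of $L$, where $g_{p'}$ is the prime-to-$p$ part of $g$.
\end{itemize}
The second is immediate from Brauer's characterization of characters, because $g\mapsto g_{p'}$ is a homomorphism on each nilpotent subgroup.

For $G<\Sym(\Omega)$, we write $\pi$ for the permutation character, and $G^{0}$ for the set of elements of order prime to $p$. Recall that $\langle \pi,\pi\rangle$ is the number of $G$-orbits on $\Omega\times \Omega$.

\begin{lem}\label{lem:dbtr}
Let $G<\Sym(\Omega)$ be doubly transitive, and assume that it preserves a two-graph $\tau\neq 0$. Then $G$ has a virtual character $\eta$ which takes the value $p(p+1)/2$ on all $p$-elements and satisfies $\sum_{g\in G^{0}}|\eta(g)|^{2}\leq \#G$.
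\end{lem}

\begin{proof}
Write $\tau=\delta a$, and let $q$ be a power of $p$ that kills $a$. Identify $Q$ with the group of complex roots of unity of $p$-power order. Then $a$ becomes a Hermitian matrix $S=(S_{uv})$ whose entries are $q$-th roots of unity, with $S_{uu}=1$.

Let $\widetilde{G}$ be the group of monomial matrices that commute with $S$, have $q$-th roots of unity as non-zero entries, and induce a permutation in $G$. For $g\in G$, the equality $\delta(a\circ g)=\delta a$ gives $a(gu,gv)=a(u,v)+\phi(v)-\phi(u)$ for some $\phi\in Q^{\Omega}$ with $q\phi=0$. This means that $g$ lifts to $\widetilde{G}$. A diagonal matrix commuting with $S$ is scalar. Hence $\widetilde{G}$ is a central extension of $G$ by a $p$-group of scalars.

The character $\rho$ of $\widetilde{G}$ on $\mathbb{C}^{\Omega}$ satisfies $|\rho|\leq \pi$ pointwise, so $\langle \rho,\rho\rangle\leq 2$. Since $S$ is not scalar, it has exactly two eigenspaces, and both are irreducible under $\widetilde{G}$. Let $\lambda>\mu$ be the eigenvalues of $S-I$, and $d$ the multiplicity of $\lambda$. The diagonal entries of $S-I$ are $0$, and those of $(S-I)^{2}=(\lambda+\mu)(S-I)-\lambda\mu I$ are $p^{2}-1$. Therefore
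\begin{equation}\label{eq:eign}
d\lambda+(p^{2}-d)\mu=0,\qquad \lambda\mu=-(p^{2}-1).
\end{equation}
In particular, $\lambda>0>\mu$ and $\lambda^{2},\mu^{2}\in \Q$.

Modulo any prime above $p$ in the ring of algebraic integers, $S$ becomes the all-ones matrix, whose square is zero. So $\lambda\equiv \mu\equiv -1$ modulo every such prime. It follows that $-\lambda$ is not a Galois conjugate of $\lambda$. Hence $\lambda\in \Z$, and likewise $\mu\in \Z$. If $\mu=-1$, then $d=1$ by \eqref{eq:eign}, and $S$ has rank one. This gives $S_{uv}S_{vw}=S_{uw}$, contrary to $\tau\neq 0$. Thus $\mu\leq -(p+1)$ and $\lambda\geq p-1$. By \eqref{eq:eign}, both are equalities, and $d=p(p+1)/2$.

Let $\psi$ be the irreducible character of $\widetilde{G}$ on the eigenspace of dimension $d$. The virtual character $\widetilde{g}\mapsto \psi(\widetilde{g}_{p'})$ is constant on the fibers of $\widetilde{G}\rightarrow G$, and so defines a virtual character $\eta$ of $G$. It equals $d$ on $p$-elements. For $g\in G^{0}$, we have $|\eta(g)|=|\psi(\widetilde{g})|$ for every lift $\widetilde{g}$. Hence the inequality follows from $\langle \psi,\psi\rangle=1$.
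\end{proof}

\begin{prop}\label{prop:regl}
Let $G<\Sym(\Omega)$ have $V$ as a $p$-Sylow subgroup. If $G$ preserves a two-graph $\tau$ with $[\tau]_{V}=[\alpha]_{V}$, then $G<\Gamma$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:norm}, we have $N:=N_{G}(V)=V\rtimes E$, where $E<\SL_{2}(\Fp)$ has order $e$ prime to $p$. As restriction from $N$ to $V$ is injective, we can write $\tau=\alpha+\delta a$ with $a\in \cA^{N}$. By Proposition \ref{prop:area} (i), it suffices to show that $a$ is $G$-invariant.

If $e$ is even, then $E$ contains $-1$, the only involution in $\SL_{2}(\Fp)$. Any two points $u,v$ are then interchanged by the element $w\mapsto u+v-w$ of $N$, and so $a=0$. From now on, let $e$ be odd.

\vspace{3pt}
\emph{Step 1.~Centralizers.}
Suppose $V<L<G$ and $N_{L}(V)=V$. By Burnside's theorem, $L$ has a normal $p$-complement. The orbits of this complement have a common length, which divides $p^{2}$ and is prime to $p$. Hence it is trivial, and $L=V$.

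Taking $L=G$ settles the case $e=1$, so assume $e\geq 3$. The degrees of the irreducible representations of $E$ over $\overline{\mathbb{F}}_{p}$ divide the odd number $e$ (\cite[\S 6.5, \S 15.5]{Serre1977}). Thus $E$ is diagonalizable in $\SL_{2}(\overline{\mathbb{F}}_{p})$, and therefore cyclic. An eigenvalue $\zeta$ of a generator satisfies $\zeta^{p}=\zeta^{\pm 1}$, so $e$ divides $(p-1)/2$ or $(p+1)/2$. It follows that $p\geq 5$ and
\begin{equation}\label{eq:smal}
e<p-1\leq (p-1)^{2}/4.
\end{equation}

An element of $\SL_{2}(\Fp)$ with eigenvalue $1$ is unipotent. Hence $E$ acts freely on $V\setminus\{1\}$, and on the non-trivial irreducible characters of $V$. Taking $L=C_{G}(v)$ above, we get $C_{G}(v)=V$ for all $v\in V\setminus\{1\}$. Consequently, $G\setminus G^{0}$ is the disjoint union of the $(G:N)$ conjugates of $V\setminus\{1\}$. For a class function $F$ on $G$, this gives
\begin{equation}\label{eq:sing}
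\frac{1}{\#G}\sum_{g\notin G^{0}}F(g)=\frac{1}{ep^{2}}\sum_{v\in V\setminus\{1\}}F(v).
\end{equation}

\vspace{3pt}
\emph{Step 2.~Exceptional characters.}
Let $\lambda_{1},\ldots,\lambda_{n}$ represent the $E$-orbits of non-trivial irreducible characters of $V$, where $n=(p^{2}-1)/e\geq 2$. Let $\Lambda_{i}$ be the sum of the orbit of $\lambda_{i}$. For $i\geq 2$, put $\gamma_{i}:=\Ind_{V}^{G}(\lambda_{i}-\lambda_{1})$. It has degree $0$, and $\gamma_{i}|_{V}=\Lambda_{i}-\Lambda_{1}$ because distinct conjugates of $V$ meet trivially. By Frobenius reciprocity, $\langle \gamma_{i},\gamma_{j}\rangle$ is $2$ for $i=j$, and $1$ for $i\neq j$.

Hence each $\gamma_{i}$ is a difference of two irreducible characters, and any two of them share either the positive or the negative term. If $\gamma_{2}$ shared its positive term with $\gamma_{i}$ and its negative term with $\gamma_{j}$, where $i,j>2$, then $\gamma_{i}$ and $\gamma_{j}$ would share neither. So one term is common to all, that is, $\gamma_{i}=\varepsilon(\chi_{i}-\chi_{1})$ for a sign $\varepsilon$ and distinct irreducible characters $\chi_{1},\ldots,\chi_{n}$. For each virtual character $\chi$ of $G$, we obtain
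\begin{equation}\label{eq:frob}
\langle \chi|_{V},\lambda_{i}-\lambda_{1}\rangle=\varepsilon\langle \chi,\chi_{i}-\chi_{1}\rangle.
\end{equation}

\vspace{3pt}
\emph{Step 3.~Reduction to the doubly transitive case.}
The character $\pi-1$ restricts to $\Lambda_{1}+\cdots+\Lambda_{n}$ on $V$. By \eqref{eq:frob}, it contains either all of the $\chi_{i}$ or none of them.

In the first case, $G$ has at least $n+1$ orbits on $\Omega\times \Omega$, while $N$ has exactly $n+1$. The orbits therefore coincide, and $a$ is $G$-invariant as required.

In the second case, let $\chi$ be an irreducible constituent of $\pi-1$. By \eqref{eq:frob}, $\chi|_{V}$ contains all the $\Lambda_{i}$ equally often. Hence $\chi=\pi-1$, and $G$ is doubly transitive. It remains to exclude this case.

\vspace{3pt}
\emph{Step 4.~A contradiction.}
Put $\theta:=\varepsilon\chi_{1}$. By \eqref{eq:frob} and $E$-invariance, all non-trivial irreducible characters of $V$ have the same multiplicity in $\theta|_{V}-\Lambda_{1}$. Thus $\theta=\Lambda_{1}+c$ on $V\setminus\{1\}$ for some $c\in \Z$. From $\langle \theta,\theta\rangle=1$ and \eqref{eq:sing}, we get
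\begin{equation}\label{eq:rest}
\frac{1}{\#G}\sum_{g\in G^{0}}|\theta(g)|^{2}=1-\frac{p^{2}(e+c^{2})-(e+c)^{2}}{ep^{2}}=\frac{(e+c)^{2}-p^{2}c^{2}}{ep^{2}}.
\end{equation}
This is non-negative, so $(p-1)|c|\leq e$. By \eqref{eq:smal} we have $c=0$, and \eqref{eq:rest} equals $e/p^{2}$.

Now take $\eta$ as in Lemma \ref{lem:dbtr}. The sum of $\Lambda_{1}$ over $V\setminus\{1\}$ is $-e$. So by \eqref{eq:sing}, the elements outside $G^{0}$ contribute $-(p+1)/(2p)$ to $\langle \theta,\eta\rangle$. The Cauchy--Schwarz inequality on $G^{0}$ and \eqref{eq:smal} then give
\begin{equation*}
\left|\langle \theta,\eta\rangle+\frac{p+1}{2p}\right|\leq \frac{\sqrt{e}}{p}<\frac{p-1}{2p}.
\end{equation*}
Hence $-1<\langle \theta,\eta\rangle<0$. This is impossible, since $\langle \theta,\eta\rangle$ is an integer.
\end{proof}

\subsection{The structure theorem}

\begin{thm}\label{thm:main}
Let $G<\Sym(\Omega)$ be transitive, with point stabilizer $H$.
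\begin{enumerate}
\item We have $\Sha_{\omega}^{2}(G,J)=0$ unless $(G,H)$ satisfies \emph{($\ast$)}.
\item Assume \emph{($\ast$)}, and let $\cD$ be a set of subgroups of $G$ that includes all cyclic ones. Then
\begin{equation*}
\Sha_{\cD}^{2}(G,J)\cong
\begin{cases}
0&\text{if $(C_{p})^{2}$ embeds in some $D\in \cD$;}\\
\Z/p&\text{otherwise.}
\end{cases}
\end{equation*}
\end{enumerate}
\end{thm}

\begin{proof}
Condition ($\ast$) says that $V<G<\Gamma$ for some identification of $\Omega$ with $\Fp^{2}$. Let $P$ be a $p$-Sylow subgroup of $G$. It is transitive, because $(G:P)$ and $(G:H)$ are coprime. Choose $R<P$ as in Proposition \ref{prop:pgrp}. By Lemma \ref{lem:dict} (i), a non-zero element of $\Sha_{\omega}^{2}(G,J)$ has the form $[\tau]_{G}$. Then $[\tau]_{P}\neq 0$, so Proposition \ref{prop:pgrp} applies to $\tau$.

(i): Given such a $\tau$, we may assume $P\in \{V,U\}$ and $[\tau]_{P}=[\alpha]_{P}$. If $P=V$, then ($\ast$) holds by Proposition \ref{prop:regl}. If $P=U$, then Proposition \ref{prop:heis} gives a regular normal subgroup $R'$ of $G$. It lies in $U$, so $R'\cong (C_{p})^{2}$, and $[\tau]_{R'}=[\alpha]_{R'}\neq 0$ by Proposition \ref{prop:area} (ii). Choose new coordinates in which $R'$ is the group of translations. Then Lemma \ref{lem:norm} yields ($\ast$).

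(ii): By Proposition \ref{prop:pgrp}, restriction embeds $\Sha_{\omega}^{2}(G,J)$ in $H^{1}(R,M)$, which has order at most $p$ by Lemma \ref{lem:dict} (ii). Choose coordinates with $V<G<\Gamma$. By Proposition \ref{prop:area} (ii), the class $[\alpha]_{G}$ is non-zero, and it vanishes on $D<G$ exactly when $(C_{p})^{2}$ does not embed in $D$. Hence it generates $\Sha_{\omega}^{2}(G,J)\cong \Z/p$, and the formula follows.
\end{proof}

\section{Application to norms and norm one tori}\label{sect:appl}

Let $K/k$ be a separable extension of degree $p^{2}$, and let $\widetilde{K}$, $G$, $H$ and $X$ be as in Section \ref{sect:intr}. The group $G$ acts faithfully and transitively on $\Omega:=G/H$, and $J$ is the character lattice of $T_{K/k}$. The passage to arithmetic is classical, and is the same as in \cite[\S 6]{Oki2025}. We write $(-)^{\vee}$ for the Pontryagin dual.

\begin{prop}\label{prop:clas}
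\begin{enumerate}
\item \textup{(\cite[Proposition 9.5 (ii)]{ColliotThelene1987}, \cite[Theorems 2.3 and 2.4]{BayerFluckiger2020}.)} One has $H^{1}(k,\Pic(\overline{X}))\cong \Sha_{\omega}^{2}(G,J)$.
\item \textup{(Ono and Tate; \cite[p.~70]{Ono1963}, \cite[(8.6.8)]{Neukirch2000}, see also \cite[\S 6.3]{Platonov1994}.)} If $k$ is global and $\cD$ is the set of decomposition groups of $\widetilde{K}/k$, then $\Sha(K/k)\cong \Sha_{\cD}^{2}(G,J)^{\vee}$.
\item \textup{(\cite[Theorem 5]{Voskresenskii1969}, with \cite[p.~70]{Ono1963}.)} If $k$ is global, then there is an exact sequence
\begin{equation*}
0\rightarrow A_{k}(T_{K/k})\rightarrow H^{1}(k,\Pic(\overline{X}))^{\vee}\rightarrow \Sha(K/k)\rightarrow 0.
\end{equation*}
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorems \ref{mth1} and \ref{mth2}]
When $k$ is global, every cyclic subgroup of $G$ is a decomposition group, by Chebotarev's density theorem. So Theorem \ref{mth1} follows from Theorem \ref{thm:main} and Proposition \ref{prop:clas} (ii). Theorem \ref{mth2} (i) follows from Theorem \ref{thm:main} and Proposition \ref{prop:clas} (i). Comparing orders in Proposition \ref{prop:clas} (iii) then gives Theorem \ref{mth2} (ii).
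\end{proof}

\begin{thebibliography}{NSW00}
\bibitem[Bar81]{Bartels1981}
H.-J.~Bartels, \emph{Zur Arithmetik von Konjugationsklassen in algebraischen Gruppen}, J.~Algebra \textbf{70} (1981), 179--199.
\bibitem[BP20]{BayerFluckiger2020}
E.~Bayer-Fluckiger, R.~Parimala, \emph{On unramified Brauer groups of torsors over tori}, Doc.~Math.~\textbf{25} (2020), 1263--1284.
\bibitem[Cam77]{Cameron1977}
P.~J.~Cameron, \emph{Cohomological aspects of two-graphs}, Math.~Z.~\textbf{157} (1977), 101--119.
\bibitem[CW86]{Cheng1986}
Y.~Cheng, A.~L.~Wells, Jr., \emph{Switching classes of directed graphs}, J.~Combin.~Theory Ser.~B \textbf{40} (1986), 169--186.
\bibitem[CS87]{ColliotThelene1987}
J.-L.~Colliot-Th{\'e}l{\`e}ne, J.-J.~Sansuc, \emph{Principal homogeneous spaces under flasque tori: applications}, J.~Algebra \textbf{106} (1987), 148--205.
\bibitem[DW02]{Dobson2002}
E.~Dobson, D.~Witte, \emph{Transitive permutation groups of prime-squared degree}, J.~Algebraic Combin.~\textbf{16} (2002), 43--69.
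\bibitem[DP87]{Drakokhrust1987}
Y.~A.~Drakokhrust, V.~P.~Platonov, \emph{The Hasse norm principle for algebraic number fields}, Math.~USSR-Izv.~\textbf{29} (1987), 299--322.
\bibitem[GH92]{Godsil1992}
C.~D.~Godsil, A.~D.~Hensel, \emph{Distance regular covers of the complete graph}, J.~Combin.~Theory Ser.~B \textbf{56} (1992), 205--238.
\bibitem[Gor68]{Gorenstein1968}
D.~Gorenstein, \emph{Finite groups}, Harper \& Row, New York, 1968.
\bibitem[Has31]{Hasse1931}
H.~Hasse, \emph{Beweis eines Satzes und Widerlegung einer Vermutung {\"u}ber das allgemeine Normenrestsymbol}, Nachr.~Ges.~Wiss.~G{\"o}ttingen, Math.-Phys.~Kl.~(1931), 64--69.
\bibitem[HKY22]{Hoshi2022}
A.~Hoshi, K.~Kanai, A.~Yamasaki, \emph{Norm one tori and Hasse norm principle}, Math.~Comp.~\textbf{91} (2022), 2431--2458.
\bibitem[HKY23]{Hoshi2023}
A.~Hoshi, K.~Kanai, A.~Yamasaki, \emph{Norm one tori and Hasse norm principle, II: Degree $12$ case}, J.~Number Theory (2023), 84--110; arXiv:2003.08253.
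\bibitem[Isa76]{Isaacs1976}
I.~M.~Isaacs, \emph{Character theory of finite groups}, Academic Press, New York, 1976.
\bibitem[IM18]{Iverson2018}
J.~W.~Iverson, D.~G.~Mixon, \emph{Doubly transitive lines I: Higman pairs and roux}, arXiv:1806.09037, 2018.
\bibitem[Kun84]{Kunyavskii1984}
B.~E.~Kunyavskii, \emph{Arithmetic properties of three-dimensional algebraic tori}, J.~Soviet Math.~\textbf{26} (1984), 1898--1901.
\bibitem[NSW00]{Neukirch2000}
J.~Neukirch, A.~Schmidt, K.~Wingberg, \emph{Cohomology of number fields}, Springer, 2000.
\bibitem[Oki25]{Oki2025}
Y.~Oki, \emph{Hasse norm principle for extensions of prime squared degree}, preprint, arXiv:2508.10706, 2025.
\bibitem[Ono63]{Ono1963}
T.~Ono, \emph{On the Tamagawa number of algebraic tori}, Ann.~of Math.~(2) \textbf{78} (1963), 47--73.
\bibitem[PR94]{Platonov1994}
V.~P.~Platonov, A.~S.~Rapinchuk, \emph{Algebraic groups and number theory}, Academic Press, 1994.
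\bibitem[Ser77]{Serre1977}
J.-P.~Serre, \emph{Linear representations of finite groups}, Grad.~Texts in Math.~\textbf{42}, Springer, 1977.
\bibitem[Tay77]{Taylor1977}
D.~E.~Taylor, \emph{Regular $2$-graphs}, Proc.~London Math.~Soc.~(3) \textbf{35} (1977), 257--274.
\bibitem[Vos69]{Voskresenskii1969}
V.~E.~Voskresenskii, \emph{The birational equivalence of linear algebraic groups}, Soviet Math.~Dokl.~\textbf{10} (1969), 1212--1215.
\end{thebibliography}

\end{document}
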